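\documentclass{amsart}

\usepackage{amssymb,geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue,linktocpage]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Dsp}{\mathcal{D}^{s,p}_0}
\newcommand{\Xsp}{\mathcal{X}^{s,p}_0}
\newcommand{\Wsp}{W^{s,p}(\mathbb{R}^N)}

\title[Fractional Sobolev spaces by interpolation]{A short proof of an interpolation theorem\\ for homogeneous fractional Sobolev spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brasco and Salort proved that on bounded convex sets, convex cones and bounded Lipschitz sets, the Sobolev--Slobodecki\u{\i} norm of a test function is equivalent to its real interpolation norm between $L^p$ and $\mathcal{D}^{1,p}_0$, uniformly in the fractional order. We derive all these cases from a single pointwise estimate, without extension operators, Hardy inequalities or Poincar\'e inequalities. The argument applies whenever the complement of the set has measure density bounded from below. In particular, it covers every open convex set, with a constant depending only on $p$ and the dimension.
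\end{abstract}

\maketitle
\begin{center}
\begin{minipage}{10cm}
\small
\tableofcontents
\end{minipage}
\end{center}

\section{Introduction}

\subsection{Motivations}
Let $\Omega\subset\R^N$ be open and let $0<s<1$. The smoothness of order $s$ of a function $u\in C^\infty_0(\Omega)$ can be measured in $L^p$ in two ways:
\begin{itemize}
\item by {\it differences}, through the Sobolev--Slobodecki\u{\i} norm
\[
[u]_{\Wsp}=\left(\iint_{\R^N\times\R^N}\frac{|u(x)-u(y)|^p}{|x-y|^{N+s\,p}}\,dx\,dy\right)^\frac1p;
\]
\item by {\it approximation}, through the norm $\|u\|_{\Xsp(\Omega)}$ of the $K-$method (see Section \ref{sec:inter}). This records how large $\nabla v$ has to be, if $v\in C^\infty_0(\Omega)$ is to be close to $u$.
\end{itemize}
The corresponding completions of $C^\infty_0(\Omega)$ are denoted by $\Dsp(\Omega)$ and $\Xsp(\Omega)$. The first is the energy space of nonlocal Dirichlet problems, while the second inherits its properties from the orders $0$ and $1$. Thus it is useful to know when they agree.

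This question was studied by Brasco and Salort in \cite{BS}. They showed that the two spaces may differ. Their main theorem asserts that, for $1<p<\infty$,
\begin{equation}
\label{goal}
\frac1C\,[u]^p_{\Wsp}\le \|u\|^p_{\Xsp(\Omega)}\le C\,[u]^p_{\Wsp},\qquad \mbox{ for every } u\in C^\infty_0(\Omega),
\end{equation}
with $C$ {\it independent of $s$}, when $\Omega$ is $\R^N$, a bounded convex set, a convex cone or a bounded Lipschitz set (see \cite[Propositions 4.1 and 4.6, Theorem 4.7, Corollary 4.8 and Theorem 4.10]{BS}).

\subsection{Aims}
The purpose of this note is to give a simple proof of \eqref{goal}. The difficulty lies in the second inequality: at each scale $t>0$, one has to regularize $u$ without letting its support leave $\Omega$.

In \cite{BS}, bounded convex sets are handled by contracting $u$ towards an incenter before mollifying it. This works for small $t$, while large $t$ are controlled through the fractional Hardy inequality of \cite{BC}. Cones follow by exhaustion. Lipschitz sets are reduced to a ball $B$, by applying Stein's extension theorem \cite{St} to $B\setminus\overline\Omega$.

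Here the same recipe is used for every set and every scale:
\vskip.2cm
\centerline{\it set $u$ to zero within distance $t$ of the boundary, then mollify at scale $t$.}
\vskip.2cm
\noindent
The truncation creates jumps, but these are harmless at scale $t$. Indeed, each new difference has the form $u(x)-0$, with $x$ close to the boundary. The very same difference already occurs in $[u]_{\Wsp}$, as $u(x)-u(y)$ with $y\notin\Omega$. All we need is that there are enough such points $y$ near $x$.

\subsection{Results}
Accordingly, we define the {\it exterior density} of $\Omega$ by
\begin{equation}
\label{theta}
\theta(\Omega)=\inf\left\{\frac{|B_r(z)\setminus\Omega|}{|B_r(z)|}\,:\, z\in\partial\Omega,\ r>0\right\},\qquad \theta(\R^N)=1.
\end{equation}
For $1\le p<\infty$ and $0<s<1$, we prove that:
\begin{itemize}
\item[1.] the equivalence \eqref{goal} holds whenever $\theta(\Omega)>0$, with $C=C(N,p)/\theta(\Omega)$ (Proposition \ref{prop:easy} and Theorem \ref{thm:main});
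\vskip.2cm
\item[2.] this covers all convex sets (Corollary \ref{coro:convex}) and all bounded Lipschitz sets (Corollary \ref{coro:lip}). The main theorem of \cite{BS} is thus recovered in full. In the convex case it is improved, since the set is now arbitrary and the constant no longer depends on its eccentricity;
\vskip.2cm
\item[3.] the comparison of local and fractional Poincar\'e constants in \cite[Theorem 6.1]{BS} extends to all sets with $\theta(\Omega)>0$ (Theorem \ref{thm:poincare}).
\end{itemize}
We also verify the counter-example of \cite{BS} without using capacities (Example \ref{exa:cracks}). The same computation shows that the rate $1/\theta(\Omega)$ is optimal (Remark \ref{rem:sharp}). No result from the bibliography is used in the proofs.

\begin{rem}[Earlier proofs]
We know of two routes to identities of this type. The first one transfers the problem to a simpler set, by means of an extension operator. It goes back to Lions and Magenes \cite[Chapter 1, Theorem 11.6]{LM} and is followed in \cite{Bra, BS} and, combined with duality, in \cite[Section 4]{CHM}. With deeper extension and multiplier theorems, it reaches inhomogeneous spaces on rough sets, see \cite{BE, CCH, Tr}. Conditions like \eqref{theta} are customary in that context, see also \cite{JW}. We do not claim that their relevance is a new discovery.

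The second route is the closest to ours. One removes a boundary layer and bounds the interpolation norm by a Sobolev--Slobodecki\u{\i} seminorm, plus the $L^p$ norm of $u/\mathrm{dist}(\cdot,\partial\Omega)^s$. See \cite[Chapter 1, Theorem 11.7]{LM} for the prototype of this description, and \cite{KMR} for a boundary layer computation on a rectangle, with $p=2$. The weighted term is then estimated separately, by a Hardy-type inequality. It is well known that the latter can be obtained from the interactions between $\Omega$ and its complement, see \cite[Section 1.3.2]{Gr}.

We borrow both ideas of the second route, as well as the classical mollification argument on $\R^N$ (see \cite[Lemma 35.2]{Ta}). Our contribution is to merge these three steps into one, by truncating {\it before} mollifying and using the pointwise inequality \eqref{key}. Then there is no cut-off function to differentiate and no weighted norm. Neither the case of $\R^N$ nor the large scales need a separate treatment, and the parameter $s$ only enters in the last line.
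\end{rem}

\subsection{Plan of the paper}
Sections \ref{sec:prelim} and \ref{sec:inter} fix the definitions. The whole proof of \eqref{goal} is in Section \ref{sec:main}, which takes from the previous sections only the notation and \eqref{translation}. Section \ref{sec:poincare} deals with Poincar\'e constants, and Appendix \ref{sec:example} with the counter-example.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Basic notation}
Throughout, $N\ge1$ and open sets are non-empty. We write $B_r(x)$ for the open ball with center $x$ and radius $r$. The Lebesgue measure of a set $G$ is $|G|$, its characteristic function is $1_G$, and $\omega_N=|B_1(0)|$. Functions in $C^\infty_0(\Omega)$ are extended by zero, and $\|\cdot\|_p$ is the norm of $L^p(\R^N)$.

We fix once and for all $\psi\in C^\infty_0(B_1(0))$ with $\int\psi\,dx=1$, and we set
\[
\psi_t(x)=\frac{1}{t^N}\,\psi\left(\frac xt\right),\qquad A_N=\omega_N\,\max_{\R^N}\big(|\psi|+|\nabla\psi|\big).
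\]

\subsection{Sobolev spaces}
The space $\mathcal{D}^{1,p}_0(\Omega)$ is obtained by completing $C^\infty_0(\Omega)$ in the norm $\|\nabla u\|_p$. The local and fractional Poincar\'e constants of $\Omega$ are
\[
\lambda^1_p(\Omega)=\inf_{u\in C^\infty_0(\Omega)\setminus\{0\}}\frac{\|\nabla u\|_p^p}{\|u\|_p^p},\qquad
\lambda^s_p(\Omega)=\inf_{u\in C^\infty_0(\Omega)\setminus\{0\}}\frac{[u]^p_{\Wsp}}{\|u\|_p^p}.
\]
From $v(x+h)-v(x)=\int_0^1\langle\nabla v(x+\tau\,h),h\rangle\,d\tau$ and Minkowski's inequality, one has
\begin{equation}
\label{translation}
\|v(\cdot+h)-v\|_p\le |h|\,\|\nabla v\|_p,\qquad \mbox{ for } v\in C^\infty_0(\R^N),\ h\in\R^N.
\end{equation}

\section{The interpolation space}
\label{sec:inter}

The definitions are those of \cite[Section 3]{BS}. For $u\in C^\infty_0(\Omega)$ and $t>0$, the $K-$functional of the couple $(L^p(\Omega),\mathcal{D}^{1,p}_0(\Omega))$ and the interpolation norm are
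\[
K_\Omega(t,u)=\inf_{v\in C^\infty_0(\Omega)}\Big\{\|u-v\|_p+t\,\|\nabla v\|_p\Big\},\qquad
\|u\|^p_{\Xsp(\Omega)}=\int_0^{+\infty}\frac{K_\Omega(t,u)^p}{t^{s\,p}}\,\frac{dt}{t}.
\]
The equality $\Xsp(\Omega)=\Dsp(\Omega)$ means that the two norms are equivalent on $C^\infty_0(\Omega)$.

The next lemma is needed only in Section \ref{sec:poincare} and in the appendix. It condenses \cite[Lemma 3.1 and Proposition 3.2]{BS}.\footnote{The factor $p$ in \eqref{sandwich} is missing in the arXiv version of \cite{BS}. This only affects the value of some constants there.}

\begin{lm}
\label{lm:sandwich}
Let $1\le p<\infty$, $0<s<1$ and let $\Omega\subset\R^N$ be open. Every $u\in C^\infty_0(\Omega)$ satisfies
\begin{equation}
\label{sandwich}
\big(\lambda^1_p(\Omega)\big)^s\,\|u\|_p^p\le p\,s\,(1-s)\,\|u\|^p_{\Xsp(\Omega)}\le \|u\|_p^{p\,(1-s)}\,\|\nabla u\|_p^{s\,p}.
\end{equation}
\end{lm}
\begin{proof}
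Set $\mu=\lambda^1_p(\Omega)^{1/p}$. Then
\[
\min\{1,\,t\,\mu\}\,\|u\|_p\le K_\Omega(t,u)\le\min\big\{\|u\|_p,\,t\,\|\nabla u\|_p\big\}.
\]
The lower bound follows from $\|u\|_p\le\|u-v\|_p+\|v\|_p$ and $\mu\,\|v\|_p\le\|\nabla v\|_p$. The upper bound follows by choosing $v=0$ and $v=u$. It remains to use that, for $a,b\ge0$,
\[
\int_0^{+\infty}\frac{\min\{a,\,t\,b\}^p}{t^{s\,p}}\,\frac{dt}{t}=\frac{a^{p\,(1-s)}\,b^{s\,p}}{p\,s\,(1-s)}.\qedhere
\]
\end{proof}

\section{Interpolation VS. differences}
\label{sec:main}

\subsection{General sets}
The first half of \eqref{goal} requires no assumption on $\Omega$. We include the usual argument, as in \cite[Proposition 4.1]{BS}.

\begin{prop}[Lower bound]
\label{prop:easy}
Let $1\le p<\infty$, $0<s<1$ and let $\Omega\subset\R^N$ be open. Every $u\in C^\infty_0(\Omega)$ satisfies
\[
[u]^p_{\Wsp}\le 2^{p\,(1-s)}\,N\,\omega_N\,\|u\|^p_{\Xsp(\Omega)}.
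\]
\end{prop}
\begin{proof}
By \eqref{translation}, we have $\|u(\cdot+h)-u\|_p\le 2\,\|u-v\|_p+|h|\,\|\nabla v\|_p$ for all $v\in C^\infty_0(\Omega)$. Hence $\|u(\cdot+h)-u\|_p\le 2\,K_\Omega(|h|/2,u)$, and polar coordinates give
\[
[u]^p_{\Wsp}=\int_{\R^N}\frac{\|u(\cdot+h)-u\|_p^p}{|h|^{N+s\,p}}\,dh\le 2^p\,N\,\omega_N\int_0^{+\infty}\frac{K_\Omega(r/2,u)^p}{r^{s\,p}}\,\frac{dr}{r}.
\]
We conclude by substituting $r=2\,t$.
\end{proof}

We come to the main result.

\begin{thm}[Upper bound]
\label{thm:main}
Let $1\le p<\infty$, $0<s<1$ and let $\Omega\subset\R^N$ be open, with $\theta=\theta(\Omega)>0$. Every $u\in C^\infty_0(\Omega)$ satisfies
\[
\|u\|^p_{\Xsp(\Omega)}\le\frac{C_{N,p}}{\theta}\,[u]^p_{\Wsp},\qquad\mbox{ where }\quad C_{N,p}=\frac{3^N\,(6\,A_N)^p}{N\,\omega_N}.
\]
Consequently, $\Xsp(\Omega)=\Dsp(\Omega)$.
\end{thm}
\begin{proof}
We fix $t>0$ and define
\[
G=\{y\in\R^N\,:\,B_t(y)\subset\Omega\},\qquad w=u\,1_G,\qquad v=\psi_t\ast w.
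\]
The set $G$ is closed, so $v$ is supported in the compact set $(G\cap\mathrm{supp}\,u)+\mathrm{supp}\,\psi_t\subset\Omega$. Thus $v\in C^\infty_0(\Omega)$.
\vskip.2cm\noindent
{\bf Truncation.} We claim that for every $x\in\R^N$
\begin{equation}
\label{key}
\int_{B_t(x)}|u(x)-w(y)|^p\,dy\le\frac1\theta\,\int_{B_{3t}(x)}|u(x)-u(y)|^p\,dy.
\end{equation}
On $G$ the two integrands agree. Since $G\subset\Omega$ and $\theta\le1$, it is enough to compare the contribution of $B_t(x)\setminus G$ on the left with that of $B_{3t}(x)\setminus\Omega$ on the right. In other words, we need
\[
|u(x)|^p\,|B_t(x)\setminus G|\le\frac1\theta\,|u(x)|^p\,|B_{3t}(x)\setminus\Omega|.
\]
The left-hand side vanishes if $x\notin\Omega$ or if $B_{2t}(x)\subset\Omega$. Otherwise, $B_{2t}(x)$ contains a point $z\in\partial\Omega$. Then $B_t(z)\subset B_{3t}(x)$, and \eqref{theta} gives $|B_{3t}(x)\setminus\Omega|\ge\theta\,|B_t(z)|\ge\theta\,|B_t(x)\setminus G|$. This proves \eqref{key}.
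\vskip.2cm\noindent
{\bf Mollification.} Let $g=|u-v|+t\,|\nabla v|$. As $\int\psi_t=1$ and $\int\nabla\psi_t=0$, we have
\[
\begin{split}
g(x)&=\left|\int_{\R^N}\psi_t(x-y)\,\big(u(x)-w(y)\big)\,dy\right|+t\,\left|\int_{\R^N}\nabla\psi_t(x-y)\,\big(u(x)-w(y)\big)\,dy\right|\\
&\le\frac{A_N}{|B_t(x)|}\,\int_{B_t(x)}|u(x)-w(y)|\,dy.
\end{split}
\]
By Jensen's inequality and \eqref{key}, it follows that
\[
K_\Omega(t,u)^p\le 2^p\,\|g\|_p^p\le\frac{(2\,A_N)^p}{\theta\,\omega_N\,t^N}\,\iint_{\{|x-y|<3\,t\}}|u(x)-u(y)|^p\,dx\,dy.
\]
We multiply by $t^{-s\,p-1}$ and integrate over $t>0$. The result follows from Tonelli's theorem, because
\[
\int_{|x-y|/3}^{+\infty}\frac{dt}{t^{N+s\,p+1}}=\frac{3^{N+s\,p}}{(N+s\,p)\,|x-y|^{N+s\,p}}\le\frac{3^{N+p}}{N\,|x-y|^{N+s\,p}}.\qedhere
\]
\end{proof}

\subsection{Convex sets}
The following statement contains the cases of $\R^N$, of bounded convex sets and of convex cones.

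\begin{coro}[Upper bound: convex sets]
\label{coro:convex}
Let $1\le p<\infty$, $0<s<1$ and let $\Omega\subset\R^N$ be open and convex. Then $\theta(\Omega)\ge1/2$. Hence $\Xsp(\Omega)=\Dsp(\Omega)$, and every $u\in C^\infty_0(\Omega)$ satisfies
\[
\|u\|^p_{\Xsp(\Omega)}\le 2\,C_{N,p}\,[u]^p_{\Wsp}.
\]
\end{coro}
\begin{proof}
A supporting hyperplane at $z\in\partial\Omega$ leaves half of each ball $B_r(z)$ outside $\Omega$.
\end{proof}

\subsection{Lipschitz sets}
We say that a bounded open set $\Omega$ is {\it Lipschitz with constants $(L,r_0)$} if for every $z\in\partial\Omega$ there are orthonormal coordinates $(x',x_N)$ with origin at $z$, and an $L-$Lipschitz function $f$ with $f(0)=0$, such that
\[
\Omega\cap B_{r_0}(0)=\{x\in B_{r_0}(0)\,:\,x_N>f(x')\}.
\]
By compactness, every bounded open set with Lipschitz boundary has such constants. We call $\kappa=\kappa(N,L)\in(0,1/2]$ the fraction of $B_1(0)$ occupied by the cone $\{x_N<-L\,|x'|\}$.

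\begin{coro}[Upper bound: Lipschitz sets]
\label{coro:lip}
Let $1\le p<\infty$, $0<s<1$ and let $\Omega\subset\R^N$ be a bounded open set of diameter $D$, Lipschitz with constants $(L,r_0)$. Then $\theta(\Omega)\ge\kappa\,\min\{1,r_0/(2\,D)\}^N$. Hence $\Xsp(\Omega)=\Dsp(\Omega)$, and every $u\in C^\infty_0(\Omega)$ satisfies
\[
\|u\|^p_{\Xsp(\Omega)}\le \frac{C_{N,p}}{\kappa}\,\max\left\{1,\frac{2\,D}{r_0}\right\}^N\,[u]^p_{\Wsp}.
\]
\end{coro}
\begin{proof}
Let $z\in\partial\Omega$. In the coordinates above, the cone does not meet $\Omega\cap B_{r_0}(0)$. Thus $|B_r(z)\setminus\Omega|\ge\kappa\,\omega_N\,\min\{r,r_0\}^N$, which settles the radii $r\le2\,D$. For $r>2\,D$, we have $|\Omega|\le\omega_N\,D^N\le|B_r(z)|/2$, so the ratio in \eqref{theta} is at least $1/2$.
\end{proof}

\begin{rem}
The constant in \cite[Theorem 4.10]{BS} depends on $N$, $p$, the diameter and the Lipschitz constant of $\partial\Omega$. As in Stein's theorem, the latter has to include the size $r_0$ of the charts, see Remark \ref{rem:r0}. Corollary \ref{coro:lip} therefore has the same dependence. Its proof also shows that, for a bounded set, only small radii matter for the positivity of $\theta(\Omega)$. For instance, a uniform exterior cone condition is sufficient.
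\end{rem}

\section{Comparison of Poincar\'e constants}
\label{sec:poincare}

\begin{thm}
\label{thm:poincare}
Let $1\le p<\infty$, $0<s<1$ and let $\Omega\subset\R^N$ be open. Then
\[
\frac{\theta(\Omega)}{C_{N,p}}\,\big(\lambda^1_p(\Omega)\big)^s\le p\,s\,(1-s)\,\lambda^s_p(\Omega)\le 2^{p\,(1-s)}\,N\,\omega_N\,\big(\lambda^1_p(\Omega)\big)^s.
\]
\end{thm}
\begin{proof}
For the left inequality we may suppose $\theta(\Omega)>0$, and we combine Theorem \ref{thm:main} with the first half of \eqref{sandwich}. For the right one, we combine Proposition \ref{prop:easy} with the second half of \eqref{sandwich}. In both cases, we then take the infimum over $u\in C^\infty_0(\Omega)$ with $\|u\|_p=1$.
\end{proof}

\begin{rem}
By Corollaries \ref{coro:convex} and \ref{coro:lip}, this gives \cite[Theorem 6.1]{BS}, up to the numerical value of the constants. As in that result, for convex sets they can be taken to depend on $N$ and $p$ only. The case $p=2$, under an exterior cone condition, is due to Chen and Song \cite[Theorem 4.5]{CS}.
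\end{rem}

\appendix

\section{An example}
\label{sec:example}

We consider the periodically cracked space introduced in \cite[Appendix A]{BS},
\[
E=\R^N\setminus\bigcup_{k\in\Z^N}(F+k),\qquad F=\left[-\frac14,\frac14\right]^{N-1}\times\{0\},
\]
together with its subsets
\[
S_\varepsilon=\{x\in\R^N\,:\,\mathrm{dist}(x_N,\Z)>\varepsilon\},\qquad 0<\varepsilon<\frac18.
\]

\begin{lm}
\label{lm:example}
Let $1\le p<\infty$ and $0<s<1$. Then
\begin{equation}
\label{local}
\lambda^1_p(S_\varepsilon)\ge\lambda^1_p(E)>0,
\end{equation}
and, for a constant $C=C(N,p)$,
\begin{equation}
\label{nonlocal}
\lambda^s_p(E)\le\lambda^s_p(S_\varepsilon)\le\frac{C}{s\,(1-s)}\,\varepsilon^{1-s\,p}.
\end{equation}
\end{lm}
\begin{proof}
In both formulas, the first inequality comes from $S_\varepsilon\subset E$.
\vskip.2cm\noindent
{\bf Proof of \eqref{local}.} Let $u\in C^\infty_0(E)$ and $T=([-1/4,1/4]^{N-1}+\Z^{N-1})\times\R$. On each vertical line in $T$, the function $u$ vanishes at all integer heights. Integrating $\partial_N u$ between consecutive integers, we get $\|u\|_{L^p(T)}\le\|\nabla u\|_p$. By \eqref{translation}, this implies
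\[
\|u\|_{L^p(T+h)}\le(1+|h|)\,\|\nabla u\|_p,\qquad\mbox{ for every } h\in\R^N.
\]
The finitely many sets $T+h$ with $h\in\{0,1/2\}^{N-1}\times\{0\}$ cover $\R^N$, so $\lambda^1_p(E)>0$.
\vskip.2cm\noindent
{\bf Proof of \eqref{nonlocal}.} We adapt the computation of \cite[Remark 5.5]{BS}. Take a smooth function $0\le\eta\le1$ of $x_N$ alone, with $|\nabla\eta|\le2/\varepsilon$, equal to $1$ where $\mathrm{dist}(x_N,\Z)\le2\,\varepsilon$ and to $0$ where $\mathrm{dist}(x_N,\Z)\ge3\,\varepsilon$. Fix $\varphi\in C^\infty_0((-2,2)^N)$ with $0\le\varphi\le1$ and $\varphi=1$ on $(-1,1)^N$. For an integer $n\ge1$, let $\varphi_n(x)=\varphi(x/n)$. Then
\[
u_n=\varphi_n-\eta\,\varphi_n\in C^\infty_0(S_\varepsilon)\qquad\mbox{ and }\qquad\|u_n\|_p^p\ge(1-6\,\varepsilon)\,(2\,n)^N\ge\frac{n^N}{2}.
\]
The function $\eta\,\varphi_n$ is bounded by $1$, its gradient is bounded by $C/\varepsilon$, and its support has measure at most $6\,\varepsilon\,(4\,n)^N$. Proposition \ref{prop:easy} and Lemma \ref{lm:sandwich}, applied in $\R^N$, yield
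\[
s\,(1-s)\,[\eta\,\varphi_n]^p_{\Wsp}\le C\,n^N\,\varepsilon^{1-s\,p}.
\]
Since $[\varphi_n]^p_{\Wsp}=n^{N-s\,p}\,[\varphi]^p_{\Wsp}$, testing with $u_n$ gives
\[
\lambda^s_p(S_\varepsilon)\le 2^p\,\left(n^{-s\,p}\,[\varphi]^p_{\Wsp}+\frac{C}{s\,(1-s)}\,\varepsilon^{1-s\,p}\right).
\]
We conclude by letting $n\to\infty$.
\end{proof}

\begin{exa}[The spaces may differ]
\label{exa:cracks}
Let $s\,p<1$. By letting $\varepsilon\to0$ in \eqref{nonlocal}, we find $\lambda^s_p(E)=0<\lambda^1_p(E)$. Thus $[u]_{\Wsp}$ does not control $\|u\|_p$ on $C^\infty_0(E)$, whereas $\|u\|_{\Xsp(E)}$ does, by \eqref{sandwich}. Hence $\Xsp(E)\ne\Dsp(E)$. Moreover, the bounded sets $E_n=E\cap(-n-1/2,n+1/2)^N$ exhaust $E$, so $\lambda^s_p(E_n)\to0$ while $\lambda^1_p(E_n)\ge\lambda^1_p(E)$. These are the conclusions of \cite[Example 4.4 and Remark 6.3]{BS}.
\end{exa}

\begin{rem}[The size of the charts]
\label{rem:r0}
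The constant in Corollary \ref{coro:lip} cannot depend on $N$, $p$, $L$ and $D$ alone. Indeed, every smooth bounded open set is Lipschitz with $L=1$ for some $r_0$, and the two norms scale in the same way. A single constant would then serve for all such sets. But each $u\in C^\infty_0(E)$ is supported in a smooth bounded open set $\Omega\subset E$, and $K_E(t,u)\le K_\Omega(t,u)$. The same constant would serve for $E$, against Example \ref{exa:cracks}.
\end{rem}

\begin{rem}[Optimality in $\theta$]
\label{rem:sharp}
We first check that $\theta(S_\varepsilon)\ge c(N)\,\varepsilon$. Let $z\in\partial S_\varepsilon$; by symmetry, we may suppose $z_N=-\varepsilon$. For every $\varrho>0$, the interval $[z_N,z_N+\varrho]$ meets $\Z+[-\varepsilon,\varepsilon]$ in a set of length at least $2\,\varepsilon\,\varrho$. By considering the cube inscribed in $B_r(z)$, we get $|B_r(z)\setminus S_\varepsilon|\ge\varepsilon\,(2\,r/\sqrt N)^N$, as required.

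Now suppose that $\|u\|^p_{\Xsp(S_\varepsilon)}\le M\,[u]^p_{\Wsp}$ for all $0<s<1$ and all $u\in C^\infty_0(S_\varepsilon)$. Lemmas \ref{lm:sandwich} and \ref{lm:example} give $(\lambda^1_p(E))^s\le p\,C\,M\,\varepsilon^{1-s\,p}$. By letting $s\searrow0$, we obtain
\[
M\ge\frac{1}{p\,C\,\varepsilon}\ge\frac{c(N,p)}{\theta(S_\varepsilon)}.
\]
Thus, among constants independent of $s$, the one in Theorem \ref{thm:main} has the best possible order as $\theta\to0$.
\end{rem}

\end{document}
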